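\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\Prim{\operatorname{Prim}}
\def\cl{\operatorname{cl}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[One-sided ideals and spectral synthesis]{One-sided ideals and spectral synthesis in the multiplier algebra of a $C_0(X)$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a $C_0(X)$-algebra, and let $J_x\subseteq A$ and $H_x\subseteq M(A)$ be the ideals associated with a point $x$ in the image of the base map. Archbold and Somerset determined, for $\sigma$-unital $A$, when all the $H_x$ are strictly closed, and left open the corresponding problem for a single $x$. We solve this problem: $H_x$ is strictly closed if and only if every closed left ideal $L$ with $L+J_x=A$ satisfies $L+J_y=A$ for all $y$ near $x$. Both this result and their global theorem are proved for every $A$ with a partition of unity, countable or not. For arbitrary $A$ we give a characterization at points with a countable neighbourhood base. Examples show that these hypotheses cannot be omitted.
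\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a $C_0(X)$-algebra, that is, a C$^*$-algebra with a continuous \emph{base map} $\phi$ from $\Prim(A)$ to a locally compact Hausdorff space $X$. Write $X_\phi$ for the image of $\phi$. The base map extends continuously to $\overline\phi:\Prim(M(A))\to\beta X$, and each $x\in X_\phi$ determines ideals
$$J_x=\bigcap\{P:\phi(P)=x\}\subseteq A,\qquad H_x=\bigcap\{Q:\overline\phi(Q)=x\}\subseteq M(A).$$
The ideal $H_x$ lies between $J_x$ and its strict closure $\tilde J_x$. Following Archbold and Somerset \cite{AS}, we say that \emph{spectral synthesis} holds at $x$ if $H_x$ is strictly closed, that is, if $H_x=\tilde J_x$. The problem is to recognize this from $A$ and $X$ alone.

The main theorem of \cite{AS} (Corollary 3.7 there) deals with all points at once. If $A$ is $\sigma$-unital, then synthesis holds throughout $X_\phi$ precisely when every $J_x$ is locally modular and $\phi$ is closed relative to $X_\phi$. The analogous statement for a single point $x$ holds if $x$ is a $G_\delta$-point, but fails in general \cite[Corollary 3.8, Example 4.5]{AS}. Pointwise answers in terms of P-points are known for $\sigma$-unital algebras which are stable \cite{multid} or continuous \cite[Theorem 4.6]{AS}. The general $\sigma$-unital case was left open in \cite{AS}, and we know of no later solution. For further work on the fibres of $M(A)$, see \cite{McC}.

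Our main result (Theorem~\ref{main}) settles that case. It shows that $H_x$ is strictly closed if and only if, for every closed \emph{left} ideal $L$ of $A$,
\begin{equation}\label{intro}
L+J_x=A\quad\Longrightarrow\quad L+J_y=A\ \text{ for all $y$ in a neighbourhood of $x$.}
\end{equation}
For two-sided $L$, (\ref{intro}) just says that $\phi$ is locally closed at $x$, so it is the one-sided ideals that take the place of local modularity. A second equivalent condition, easier to check in examples, is that the supports in $X_\phi$ of a star-finite partition of unity in $A$ are hereditarily closure-preserving at $x$. The theorem covers closed subsets of $X_\phi$ as well as points, and it needs only a partition of unity in $A$, of any cardinality. The main theorem of \cite{AS} extends to the same class of algebras (Corollary~\ref{global}).

For $A=C_0(Y)$, synthesis at every point means that $\phi$ is a WZ-map in the sense of Isiwata \cite{Isi}, and on a normal space the WZ-maps are the closed maps. Theorem~\ref{main} may be viewed as a non-commutative form of this fact.

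Section 2 contains preliminaries, and Section 3 the results just described. In Section 4 we give a numerical criterion, under a hypothesis which involves only the part of $A$ over a zero set containing $x$. In Section 5 the algebra is no longer restricted: we characterize synthesis at points with a countable neighbourhood base (Theorem~\ref{first}), and global synthesis for all trivial fields (Theorem~\ref{trivial}).

We do not obtain a single criterion for all $A$ and all $X$, and Section 6 shows that there are obstructions. Both conditions in the global theorem of \cite{AS}, and (\ref{intro}), can fail when synthesis holds everywhere. Moreover, over $X=[0,\omega_1]$ no criterion which examines only countably many elements of the algebra at a time can be correct (Proposition~\ref{baf}).

\section{General $C_0(X)$-algebras}

Here we fix notation and prove the facts that need no hypothesis on $A$. Neighbourhoods and closures of subsets of $X_\phi$ are taken in $X_\phi$. This space is completely regular, so a compact set and a disjoint closed set can be separated by a continuous function into $[0,1]$.

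For a closed ideal $J$ of $A$, the strict closure of $J$ in $M(A)$ is $\tilde J=\{b\in M(A):bA\subseteq J\}$. The map $P\mapsto\tilde P$ embeds $\Prim(A)$ as a dense open subset of $\Prim(M(A))$. For these and the following facts, see \cite[Section 2]{AS}. For $b\in M(A)$ and $y\in X_\phi$ we put
$$b(y)=b+\tilde J_y\in M(A)/\tilde J_y\subseteq M(A/J_y).$$
Then $\|b\|=\sup_y\|b(y)\|$. By the Dauns--Hofmann theorem each $f\in C^b(X_\phi)$ defines a central multiplier, also denoted by $f$, with $(fb)(y)=f(y)b(y)$. For $a\in A$ we write $S(a)=\{y\in X_\phi:a(y)\ne0\}$. If $a\in A$ and $\epsilon>0$ then, by \cite[3.3.6, 3.3.7]{Dix},
\begin{equation}\label{cpt}
\{y:\|a(y)\|\ge\epsilon\}=\phi(\{P:\|a+P\|\ge\epsilon\})\quad\text{is compact.}
\end{equation}
In particular, $\|a(y)\|\to0$ as $y\to x$ whenever $a\in J_x$.

For a non-empty closed set $E\subseteq X_\phi$, put $J_E=\bigcap_{x\in E}J_x$ and $H_E=\bigcap_{x\in E}H_x$. Then $J_E\subseteq H_E\subseteq\tilde J_E=\bigcap_{x\in E}\tilde J_x$, so $H_E$ is strictly closed if and only if it contains every positive element of $\tilde J_E$. The following description of $H_E$ is known (cf.\ \cite[Proposition 2.4]{AS} and \cite[Section 1]{McC}).

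\begin{lemma}\label{H}
An element $b\in M(A)$ belongs to $H_E$ if and only if $\{y:\|b(y)\|<\epsilon\}$ is a neighbourhood of $E$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
We may assume that $E=\{x\}$. Necessity holds because $y\mapsto\|b+H_y\|$ is upper semi-continuous and dominates $\|b(y)\|$. Conversely, let $Q\in\Prim(M(A))$ with $\overline\phi(Q)=x$, and choose a net $(P_\alpha)$ in $\Prim(A)$ with $\tilde P_\alpha\to Q$. Then $\phi(P_\alpha)\to x$, so
$$\|b+Q\|\le\liminf\|b+\tilde P_\alpha\|\le\liminf\|b(\phi(P_\alpha))\|=0.$$
Hence $b\in H_x$.
\end{proof}

For a closed left ideal $L$ of $A$, define
$$\sigma(L)=\{y\in X_\phi:L+J_y\ne A\}.$$
If $L$ is two-sided, this is the image under $\phi$ of the hull of $L$. As in \cite{AS}, $\phi$ is \emph{locally closed at $x$} if $x\in\cl\phi(Y)$ implies $x\in\phi(Y)$ for all closed $Y\subseteq\Prim(A)$, and \emph{relatively closed} if this holds for every $x\in X_\phi$.

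\begin{lemma}\label{left}
Let $L$ be a closed left ideal of $A$ and $E$ a non-empty closed subset of $X_\phi$. Then $L+J_E\ne A$ if and only if there are an irreducible representation $\pi$ with $\phi(\ker\pi)\in E$ and a non-zero vector $\xi$ with $\pi(L)\xi=\{0\}$. In particular, $L+J_E=A$ if and only if $\sigma(L)\cap E=\emptyset$.
\end{lemma}

\begin{proof}
Let $(v_\lambda)$ be an approximate identity for $J_E$. For $l\in L$ we have $v_\lambda l\in L\cap J_E$ and $\|l-v_\lambda l\|\to\|l+J_E\|$. Thus $L/(L\cap J_E)\to A/J_E$ is isometric, and the left ideal $L+J_E$ is closed. By \cite[2.9.5]{Dix}, it is proper if and only if it annihilates a non-zero vector in some irreducible representation $\pi$. Such a vector is cyclic, so it is annihilated by $J_E$ if and only if $\ker\pi\supseteq J_E$. As $\phi^{-1}(E)$ is closed, this means that $\phi(\ker\pi)\in E$.
\end{proof}

\begin{prop}\label{suff}
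Let $A$ be a $C_0(X)$-algebra and $E$ a non-empty closed subset of $X_\phi$. Suppose that $E\cap\cl\sigma(L)=\emptyset$ for every closed left ideal $L$ with $L+J_E=A$. Then $H_E$ is strictly closed.
\end{prop}

\begin{proof}
Let $0\le b\in\tilde J_E$ and $\epsilon>0$. Put $c=(\epsilon-b)_+$ and $d=(b-\epsilon)_+$, and let $L$ be the norm-closure of $Ac$. Since $c-\epsilon\in\tilde J_E$, we have $L+J_E=A$. Hence there is a neighbourhood $V$ of $E$ with $L+J_y=A$ for all $y\in V$. Now $Ld=\{0\}$, so for $y\in V$ we obtain $Ad\subseteq J_y$. Thus $d(y)=0$, that is, $\|b(y)\|\le\epsilon$. By Lemma~\ref{H}, $b\in H_E$.
\end{proof}

Finally we recall local modularity from \cite{AS}. Let $U(x)$ and $\partial H(x)$ be the interior and boundary of $H(x)=\phi^{-1}(x)$ in $\Prim(A)$. Then $J_x$ is \emph{locally modular} if each $P\in\partial H(x)$ has a relatively open neighbourhood $V$ in $\Prim(A)\setminus U(x)$ with $A/\ker V$ unital. We shall use \cite[Proposition 3.4]{AS}, which holds for every $C_0(X)$-algebra:
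\begin{equation}\label{ASsuff}
\begin{gathered}
\text{if $J_x$ is locally modular and $\phi$ is locally closed at $x$,}\\
\text{then $H_x$ is strictly closed.}
\end{gathered}
\end{equation}
Call a set $M\subseteq X_\phi$ \emph{modular} if there is $e\in A$ with $e(y)=1$ for all $y\in M$.

\begin{lemma}\label{mod}
Let $x\in X_\phi$. Suppose that for each compact set $K\subseteq X_\phi$ there is an open neighbourhood $N$ of $x$ such that $(K\cap N)\setminus\{x\}$ is modular. Then $J_x$ is locally modular.
\end{lemma}

\begin{proof}
Let $D$ be a compact neighbourhood of $P\in\partial H(x)$, and choose $N$ for $K=\phi(D)$. Put $W={\rm Int}\,D\cap\phi^{-1}(N)$ and $V=W\setminus U(x)$. By hypothesis, $A$ is unital modulo $\ker(W\setminus H(x))$. Since $W$ is open, $W\setminus H(x)$ is dense in $V$, and so this ideal is $\ker V$.
\end{proof}

\section{Partitions of unity and spectral synthesis}

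This section contains the main theorem and its global consequence. By a \emph{partition of unity} in $A$ we mean a family $(e_i)_{i\in I}$ of positive elements of $A$ such that $\sum_ie_ia=a$ for all $a\in A$, as an unordered sum. It is \emph{star-finite} if, for each $i$, the set
$$N(i)=\{j\in I:e_ie_j\ne0\}$$
is finite. The finite partial sums of a partition of unity are bounded above by $1$. Also, for fixed $a\in A$, the elements $e_ia$ and $ae_i^{1/2}$ vanish for all but countably many $i$.

\begin{lemma}\label{pou}
If $A$ is $\sigma$-unital, or more generally has a partition of unity, then $A$ has a star-finite partition of unity.
\end{lemma}

\begin{proof}
Choose continuous functions $h_n:[0,1]\to[0,1]$ $(n\ge0)$ such that $h_n$ vanishes outside $(2^{-n-1},2^{-n+1})$ and $\sum_nh_n(t)=1$ for $t>0$. If $u$ is a strictly positive contraction in $A$, then $(h_n(u))$ is a star-finite partition of unity.

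For a general partition of unity $(e_i)$ we use the standard decomposition of a star-countable family. Join $i$ to $j$ when $e_ie_j\ne0$. Each component $C=\{i_1,i_2,\dots\}$ of this graph is countable, and the positive contractions $u_C=\sum_k2^{-k}e_{i_k}$ are mutually orthogonal. The family $(h_n(u_C))_{n,C}$ is therefore star-finite, and its finite partial sums $s$ are positive contractions with $su_C\to u_C$ for each $C$. Each $e_i$ is dominated by a multiple of some $u_C$, so $se_i\to e_i$. As the sets $e_iA$ span a dense subspace of $A$, we have $sa\to a$ for all $a\in A$.
\end{proof}

Partitions of unity exist in $K(H)$ for every Hilbert space $H$. They pass to quotients, $c_0$-sums, tensor products and crossed products by discrete groups. The algebra $C_0(Y)$ has one exactly when $Y$ is paracompact; see \cite{CF} for related results on approximate identities.

We say that a family $(S_i)_{i\in I}$ of subsets of $X_\phi$ is \emph{hereditarily closure-preserving at $E$} if, for every family $(U_i)_{i\in I}$ of neighbourhoods of $E$, there is a neighbourhood $V$ of $E$ such that
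$$V\cap S_i\subseteq U_i\qquad(i\in I).$$
Equivalently, if the closure of each of the sets $T_i\subseteq S_i$ misses $E$, then so does the closure of $\bigcup_iT_i$. Requiring this at every point gives the hereditarily closure-preserving families of general topology \cite{BEL}.

\begin{thm}\label{main}
Let $A$ be a $C_0(X)$-algebra which is $\sigma$-unital, or more generally has a partition of unity. Let $(e_i)_{i\in I}$ be any star-finite partition of unity in $A$, and let $E$ be a non-empty closed subset of $X_\phi$. The following are equivalent:

{\rm (i)} $H_E$ is strictly closed;

{\rm (ii)} for every closed left ideal $L$ with $L+J_E=A$, there is a neighbourhood $V$ of $E$ such that $L+J_y=A$ for all $y\in V$;

{\rm (iii)} the family $(S(e_i))_{i\in I}$ is hereditarily closure-preserving at $E$.
\end{thm}

\begin{proof}
Write $S_i=S(e_i)$. The implication (ii)$\Rightarrow$(i) is Proposition~\ref{suff}.

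(i)$\Rightarrow$(iii). Let $(U_i)$ be a family of open neighbourhoods of $E$. The element $c_i=\sum_{j\in N(i)}e_j$ of $A$ satisfies $c_ie_i=e_i$. Hence $S_i\setminus U_i$ is contained in
$$D_i=\{y:\|c_i(y)\|\ge1\}\setminus U_i,$$
which is compact by (\ref{cpt}) and disjoint from $E$. For each $j$, choose a continuous function $f_j:X_\phi\to[0,1]$ equal to $0$ on $E$ and to $1$ on the compact set $\bigcup_{i\in N(j)}D_i$.

For finite $F\subseteq I$, put $s_F=\sum_{j\in F}f_je_j\in J_E$. Then $0\le s_F\le\sum_{j\in F}e_j\le1$, so
$$\|s_Fa\|^2\le\Big\|\sum_{j\in F}a^*e_ja\Big\|\qquad(a\in A).$$
By the Cauchy criterion, $\sum_jf_je_j$ converges strictly to some $b\in\tilde J_E$. By (i) and Lemma~\ref{H}, the set $V=\{y:\|b(y)\|<1\}$ is a neighbourhood of $E$.

Suppose that $y\in S_i\setminus U_i$. Then $f_j(y)=1$ for all $j\in N(i)$, and so
$$b(y)e_i(y)=\sum_{j\in N(i)}f_j(y)e_j(y)e_i(y)=e_i(y)\ne0.$$
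Thus $y\notin V$. Hence $V\cap S_i\subseteq U_i$ for all $i$.

(iii)$\Rightarrow$(ii). Suppose that $L+J_E=A$, and write $e_i^{1/2}=l_i+k_i$ with $l_i\in L$ and $k_i\in J_E$. We apply (iii) twice.

First fix $i$. The set $C_i=\{j:k_ie_j^{1/2}\ne0\}$ is countable, so there are numbers $\delta_{ij}>0$ $(j\in C_i)$ with $\sum_{j\in C_i}\delta_{ij}\le1/2$. Each set $\{y:\|k_i(y)\|<\delta_{ij}\}$ is a neighbourhood of $E$ by (\ref{cpt}). Hence (iii) gives a neighbourhood $U_i$ of $E$ such that
\begin{equation}\label{small}
\|k_i(y)\|<\delta_{ij}\qquad(j\in C_i,\ y\in U_i\cap S_j).
\end{equation}
Applying (iii) to the family $(U_i)$, we obtain a neighbourhood $V$ of $E$ with $V\cap S_i\subseteq U_i$ for all $i$.

Suppose that $y\in V$ and $L+J_y\ne A$. By Lemma~\ref{left} there are an irreducible representation $\pi$ with $\phi(\ker\pi)=y$ and a unit vector $\xi$ with $\pi(L)\xi=\{0\}$. Put $\xi_j=\pi(e_j^{1/2})\xi$, and note that $y\in S_j$ whenever $\xi_j\ne0$. Since $\sum_j\|\xi_j\|^2=1$, there is an index $i$ for which $\|\xi_i\|$ is maximal. Then $\xi_i\ne0$, so $y\in V\cap S_i\subseteq U_i$. Now
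$$\xi_i=\pi(k_i)\xi=\sum_{j\in I}\pi(k_ie_j)\xi=\sum_{j\in C_i}\pi(k_ie_j^{1/2})\xi_j.$$
Applying (\ref{small}) to the terms with $\xi_j\ne0$ gives
$$\|\xi_i\|\le\sum_{j\in C_i}\delta_{ij}\|\xi_j\|\le\tfrac12\|\xi_i\|,$$
a contradiction. Hence $L+J_y=A$ for all $y\in V$.
\end{proof}

For $\sigma$-unital $A$, the equivalence of (i) and (iv) in the next result is the main theorem of \cite{AS}.

\begin{cor}[global spectral synthesis]\label{global}
Let $A$ be a $C_0(X)$-algebra with a partition of unity, and let $(e_i)$ be a star-finite one. The following are equivalent:

{\rm (i)} $H_x$ is strictly closed for all $x\in X_\phi$;

{\rm (ii)} $\sigma(L)$ is closed in $X_\phi$ for every closed left ideal $L$ of $A$;

{\rm (iii)} the family $(S(e_i))$ is hereditarily closure-preserving;

{\rm (iv)} $\phi$ is relatively closed and $J_x$ is locally modular for all $x\in X_\phi$.
\end{cor}

\begin{proof}
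The first three conditions are equivalent by Theorem~\ref{main}, and (iv) implies (i) by (\ref{ASsuff}). Suppose that (ii) and (iii) hold. Taking $L$ two-sided shows that $\phi$ is relatively closed.

Let $K\subseteq X_\phi$ be compact. By a familiar argument for such families, there are finite sets $F\subseteq K$ and $I_0\subseteq I$ such that $S(e_i)\cap K\subseteq F$ for all $i\notin I_0$. Indeed, otherwise we could choose distinct indices $i_n$ and distinct points $y_n\in S(e_{i_n})\cap K$. These points have an accumulation point $y$, and the singletons $\{y_n\}$ with $y_n\ne y$ would violate (iii) at $y$.

It follows that $\sum_{i\in I_0}e_i(y)=1$ for all $y\in K\setminus F$, so $K\setminus F$ is modular. For any $x\in X_\phi$, Lemma~\ref{mod} now applies with $N=X_\phi\setminus(F\setminus\{x\})$.
\end{proof}

We end the section with two illustrations. The second shows that the two pointwise sufficient conditions of \cite{AS}, namely (\ref{ASsuff}) and being a P-point, do not account for all cases.

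\begin{example}
(i) Let $X$ be compact and $A=C(X)\otimes K(H)$, where $H$ has dimension $\kappa$. The diagonal matrix units give a star-finite partition of unity consisting of $\kappa$ elements, each with support $X$. Thus $H_x$ is strictly closed if and only if every intersection of $\kappa$ neighbourhoods of $x$ is a neighbourhood of $x$. For $\kappa=\aleph_0$ this is the P-point criterion of \cite{multid}.

(ii) Let $K_0$ be the disjoint union of copies $K_n$ $(n\ge1)$ of ${\mathbb N}\cup\{\infty\}$. Let $\Omega$ be the quotient space obtained by identifying their limit points to a single point $x$. Put $K=\beta K_0$ and $X=\beta\Omega$, and let $\phi:K\to X$ extend the quotient map. In $C(K)\otimes K(\ell^2)$ consider the projections $e_0=1\otimes e_{00}$ and $e_n=\chi_{K_n}\otimes e_{nn}$ $(n\ge1)$. Let $A$ be the corner determined by their strict sum. It is a $\sigma$-unital full corner, so $\Prim(A)=K$. We have $S(e_0)=X$ and $S(e_n)=\phi(K_n)$ for $n\ge1$.

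Given open neighbourhoods $U_n$ $(n\ge0)$ of $x$ in $X$, the set $\bigcup_{n\ge1}(U_n\cap\phi(K_n))$ is open in $\Omega$. It therefore equals $V\cap\Omega$ for some open $V\subseteq X$, and $V\cap U_0\cap S(e_n)\subseteq U_n$ for all $n\ge0$. Hence $H_x$ is strictly closed.

However, $x$ is the limit of a sequence of distinct points, so it is not a P-point. Nor is $J_x$ locally modular. For $H(x)$ has empty interior and contains an accumulation point $P$ of the limit points of the $K_n$. Every neighbourhood $W$ of $P$ meets infinitely many $K_n$, so infinitely many $e_n$ are non-zero in $A/\ker W$, and this quotient is non-unital.
\end{example}

\section{Pointwise spectral synthesis and modular sets}

We now give a criterion in terms of a single function on $X_\phi$. Suppose that $x$ belongs to a zero set $Z$ of $X_\phi$ for which $A/J_Z$ is $\sigma$-unital. This holds if $A$ is $\sigma$-unital (take $Z=X_\phi$). It also holds for any $A$ if $x$ is a $G_\delta$-point and $A/J_x$ is $\sigma$-unital (take $Z=\{x\}$). Choose $u\in A$ with $0\le u\le1$ whose image in $A/J_Z$ is strictly positive, so that $uA+J_Z$ is dense in $A$. Put
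$$\rho(y)=\min{\rm sp}(u(y))\qquad(y\in X_\phi),$$
the spectrum being taken in $M(A)/\tilde J_y$. Functional calculus shows that a set on which $\rho$ is bounded away from $0$ is modular.

For $\sigma$-unital $A$, the implication (i)$\Rightarrow$(ii) below is essentially \cite[Theorem 2.5(v)]{multid}, and our multiplier is a variant of the one constructed there. The converse develops the P-point argument in \cite[Theorem 4.2]{AS}.

\begin{thm}\label{rho}
With the above hypothesis and notation, the following are equivalent:

{\rm (i)} $H_x$ is strictly closed;

{\rm (ii)} every continuous function $f:X_\phi\to[0,\infty)$ with $f(x)=0$ satisfies $f\le\rho$ on some neighbourhood of $x$;

{\rm (iii)} if $x\in\cl S$, where $S$ is contained in a cozero set not containing $x$, then $x\in\cl M$ for some modular set $M\subseteq S$.
\end{thm}

\begin{proof}
Let $h\ge0$ be a continuous function with zero set $Z$.

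(i)$\Rightarrow$(ii). Replacing $f$ by $\min\{f+h,1\}$, we may assume that $f$ is bounded and that its zero set lies in $Z$. For $\delta>0$, put $b_\delta=f(f+u+\delta)^{-1}\in\tilde J_x$. Then $0\le b_\delta\le1$ and $\|(b_\delta u)(y)\|\le f(y)$. Furthermore, $\|(b_\delta-b_{\delta'})(y)\|\le|\delta-\delta'|/f(y)$ when $f(y)>0$. Let $a=uc+k$ with $c\in A$ and $k\in J_Z$. For every $t>0$,
$$\|(b_\delta-b_{\delta'})a\|\le\max\Big\{\frac{|\delta-\delta'|\,\|a\|}{t},\ 2t\|c\|+2\sup_{f(y)<t}\|k(y)\|\Big\}.$$
The last supremum tends to $0$ with $t$, because $f$ has no zero on the compact sets $\{y:\|k(y)\|\ge\epsilon\}$. Since such elements $a$ are dense in $A$, $b_\delta$ converges strictly as $\delta\to0$ to some $b\in\tilde J_x$. When $f(y)>0$ we have $b(y)=f(y)(f(y)+u(y))^{-1}$, and so
$$\|b(y)\|=\frac{f(y)}{f(y)+\rho(y)}.$$
By (i) and Lemma~\ref{H}, $\|b(y)\|<1/2$ near $x$. Hence $f\le\rho$ near $x$.

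(ii)$\Rightarrow$(iii). Let $g\ge0$ be continuous with $g(x)=0$ and $g>0$ on $S$. The sets $M_n=\{y\in S:\rho(y)\ge2^{-n}\}$ $(n\ge1)$ are modular. Suppose that $x\notin\cl M_n$ for all $n$. Choose continuous $f_n:X_\phi\to[0,1]$ with $f_n(x)=0$ and $f_n=1$ on $M_n$, and put $f=g+\sum_n2^{2-n}f_n$.

Let $y\in S$. If $\rho(y)=0$ then $f(y)\ge g(y)>\rho(y)$. Otherwise $2^{-n}\le\rho(y)\le2^{1-n}$ for some $n\ge1$, and $f(y)\ge2^{2-n}>\rho(y)$. Thus $f>\rho$ on $S$, and (ii) gives $x\notin\cl S$.

(iii)$\Rightarrow$(i). Let $b\in\tilde J_x$ and $\epsilon>0$, and put $S=\{y:\|b(y)\|\ge\epsilon\}$. By (\ref{cpt}), $S(bu)$ is a countable union of compact sets which miss $x$. Hence there is a continuous $g\ge0$ with $g(x)=0$ and $g>0$ on $S(bu)$. If $g(y)+h(y)=0$ then $b(uA+J_Z)\subseteq J_y$, and so $b(y)=0$. Thus $S$ lies in the cozero set of $g+h$.

If $x\in\cl S$, then (iii) gives $M\subseteq S$ and $e\in A$ with $x\in\cl M$ and $e(y)=1$ on $M$. But then $be\in J_x$ and $\|(be)(y)\|\ge\epsilon$ on $M$, contrary to (\ref{cpt}). Hence $x\notin\cl S$, and $b\in H_x$ by Lemma~\ref{H}.
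\end{proof}

It follows that in \cite[Corollary 3.8]{AS} only the fibre at $x$ needs to be $\sigma$-unital.

\begin{cor}
Let $A$ be a $C_0(X)$-algebra, and let $x$ be a $G_\delta$-point of $X_\phi$ such that $A/J_x$ is $\sigma$-unital. Then synthesis holds at $x$ if and only if $\phi$ is locally closed at $x$ and $J_x$ is locally modular.
\end{cor}

\begin{proof}
Sufficiency is (\ref{ASsuff}). Suppose that synthesis holds at $x$, and apply Theorem~\ref{rho} with $Z=\{x\}$.

Let $Y\subseteq\Prim(A)$ be closed with $x\notin\phi(Y)$. If $M\subseteq\phi(Y)$ and $e\in A$ satisfies $e(y)=1$ on $M$, then $M$ lies in the compact set $\phi(\{P\in Y:\|e+P\|\ge1\})$, which misses $x$. Since $X_\phi\setminus\{x\}$ is a cozero set, (iii) shows that $x\notin\cl\phi(Y)$.

Now suppose that the hypothesis of Lemma~\ref{mod} fails for a compact set $K$. Then $x\in K$, and as a $G_\delta$-point of $K$ it has a countable neighbourhood base in $K$. Hence there are $y_n\in K\setminus\{x\}$ with $y_n\to x$ and $\rho(y_n)<2^{-n}$. Choose continuous $f_n:X_\phi\to[0,1]$ with $f_n(x)=0$ and $f_n(y_n)=1$. Then $f=\sum_n2^{-n}f_n$ violates (ii). So $J_x$ is locally modular.
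\end{proof}

\section{$C_0(X)$-algebras without countability assumptions}

In this section we obtain two characterizations in which the fibres are arbitrary C$^*$-algebras. Both use the following notion. A \emph{null sequence} in a C$^*$-algebra $B$ is a sequence $(a_n)$ of positive elements of $B$ of norm one such that $a_na\to0$ for every $a\in B$.

The first result applies at every point of every $C_0(X)$-algebra over a metrizable space.

\begin{thm}\label{first}
Let $A$ be any $C_0(X)$-algebra, and suppose that $x$ has a countable neighbourhood base in $X_\phi$. The following are equivalent:

{\rm (i)} $H_x$ is not strictly closed;

{\rm (ii)} there is a null sequence $(a_n)$ in $A$ such that $a_n\in J_x$ for all $n$, and every neighbourhood of $x$ contains $S(a_n)$ for all large $n$.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Let $(V_n)$ be a decreasing base of open neighbourhoods of $x$, and let $0\le b\in\tilde J_x\setminus H_x$. By Lemma~\ref{H} there are $\epsilon>0$ and $y_n\in V_n$ with $\|b(y_n)\|>\epsilon$. From an approximate identity for $A$, choose positive contractions $c_n$ with $\|(b^{1/2}c_nb^{1/2})(y_n)\|>\epsilon$. Choose continuous $f_n:X_\phi\to[0,1]$ with $f_n(y_n)=1$ and $f_n=0$ off $V_n$.

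The positive elements $d_n=f_nb^{1/2}c_nb^{1/2}$ lie in $J_x$, and satisfy $\|d_n\|>\epsilon$ and $S(d_n)\subseteq V_n$. For $a\in A$ we have $b^{1/2}a\in J_x$, so
$$\|d_na\|\le\|b\|^{1/2}\sup_{y\in V_n}\|(b^{1/2}a)(y)\|\to0.$$
Take $a_n=d_n/\|d_n\|$.

(ii)$\Rightarrow$(i). Put $d_n=(2a_n-1)_+$. Since $d_n^2\le a_n^2$, this is again a sequence as in (ii). Moreover, $S(d_n)$ lies in the compact set $\{y:\|a_n(y)\|\ge1/2\}$, which misses $x$. Passing to a subsequence, we may therefore assume that the sets $S(d_n)$ are pairwise disjoint. Then
$$\Big\|\sum_{n\in F}d_na\Big\|=\max_{n\in F}\|d_na\|$$
for $a\in A$ and finite $F$, so $\sum_nd_n$ converges strictly to some $b\in\tilde J_x$. On $S(d_n)$ we have $b(y)=d_n(y)$. Hence every neighbourhood of $x$ contains a point $y$ with $\|b(y)\|>1/2$, and $b\notin H_x$.
\end{proof}

For trivial fields the global problem can be solved with no restriction on either the base or the fibre.

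\begin{thm}\label{trivial}
Let $X$ be a locally compact Hausdorff space, $B$ a non-zero C$^*$-algebra and $A=C_0(X)\otimes B$. Then $H_x$ is strictly closed for all $x\in X$ if and only if $X$ is discrete or $B$ has no null sequence.
\end{thm}

\begin{proof}
By \cite[Corollary 3.4]{APT}, $M(A)$ is the algebra of bounded, strictly continuous functions $X\to M(B)$. The ideal $\tilde J_x$ consists of those vanishing at $x$. If $X$ is discrete, synthesis holds everywhere by Lemma~\ref{H}, so assume that it is not.

Suppose that $(a_n)$ is a null sequence in $B$. Some compact subset of $X$ has infinite interior, and hence contains a sequence of disjoint non-empty open sets $W_n$. Choose $y_n\in W_n$ and continuous $f_n:X\to[0,1]$ with $f_n(y_n)=1$ and $f_n=0$ off $W_n$. Then $b(y)=\sum_nf_n(y)a_n$ is strictly continuous, since $\sum_nf_n(y)a_na$ converges uniformly for each $a\in B$. A cluster point $x$ of $(y_n)$ lies in no $W_n$. So $b(x)=0$ while $\|b(y_n)\|=1$ for all $n$, and $b\in\tilde J_x\setminus H_x$.

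Conversely, let $0\le b\in\tilde J_x\setminus H_x$. After scaling, every neighbourhood of $x$ contains a point $y$ with $\|b(y)\|>1$. Put $c=\min\{b,1\}\in\tilde J_x$, and let $K$ be a compact neighbourhood of $x$. We choose inductively $y_n\in K$ and positive $a_n\in B$ of norm one such that
$$c(y_n)a_n=a_n,\qquad\|c(y_n)a_k\|<1/k\quad(k<n).$$
Given $a_1,\dots,a_{n-1}$, the inequalities hold for all $y_n$ near $x$ by strict continuity. Choose such a point $y_n\in K$ with $d=(b(y_n)-1)_+\ne0$. Since $c(y_n)d=d$, any positive element of $dBd$ of norm one will serve as $a_n$.

Suppose that $(a_n)$ is not a null sequence. Then there are $a\in B$, $\delta>0$ and an infinite set $N\subseteq{\mathbb N}$ with $\|a_na\|\ge\delta$ for $n\in N$. Let $y\in K$ be a cluster point of $(y_n)_{n\in N}$. By strict continuity at $y$, we have $\|a_kc(y)\|=\|c(y)a_k\|\le1/k$ for all $k$. Also $\|(c(y_n)-c(y))a\|<\delta/2$ for infinitely many $n\in N$. For these $n$,
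$$\delta\le\|a_na\|=\|a_nc(y_n)a\|\le\delta/2+\|a\|/n,$$
which is impossible for large $n$. Hence $B$ has a null sequence.
\end{proof}

Subtracting a constant function and using Lemma~\ref{H}, we see that synthesis at $x$ means here that every multiplier is norm-continuous at $x$. Thus, for infinite compact $X$, we have $M(C(X)\otimes B)=C(X)\otimes M(B)$ if and only if $B$ has no null sequence. For $B=C_0(Y)$ the latter condition says that $Y$ is pseudocompact, and the result is then a case of Glicksberg's theorem \cite{Gli}. The induction above is modelled on Frol\'{\i}k's proof of that theorem \cite{Fro}; see \cite{Wil} for an exposition.

\section{Limits of the characterizations}

This last section shows that some hypothesis is needed in Sections 3 and 4 and in Theorem~\ref{first}. If every countable subset of $B$ has a common local unit in $B$, then $B$ has no null sequence. By Theorem~\ref{trivial}, synthesis then holds everywhere for $C_0(X)\otimes B$.

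\begin{example}\label{ex}
(i) {\sl Synthesis holds everywhere, but $\phi$ is not relatively closed.} Let $X=[0,\omega_1]$ and $W=[0,\omega_1)$. Countably many elements of $C_0(W)$ are supported in a common compact open interval. So synthesis holds everywhere for $A_1=C(X)\otimes C_0(W)$. But $\phi$ maps the closed set $\{(\alpha,\alpha):\alpha\in W\}$ onto $W$. Hence $\phi$ is not locally closed at $\omega_1$, and (\ref{intro}) fails there. This projection is a familiar example in topology.

(ii) {\sl Synthesis holds everywhere, but no $J_x$ is locally modular.} Let $B$ be the algebra of operators with separable range on a non-separable Hilbert space. Any countable subset of $B$ has a projection in $B$ as a local unit, so synthesis holds everywhere for $A=C([0,1])\otimes B$. The ideal $J_x$ is primitive, and it lies in $\partial H(x)$ because $\phi$ is open. Since $A/J_x\cong B$ is non-unital, $J_x$ is not locally modular.
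\end{example}

Keep the notation of Example~\ref{ex}(i), and put $A_2=A_1\oplus C_0(W)$, with the inclusion $W\to X$ as base map on the second summand. Both $A_1$ and $A_2$ are abelian, continuous $C(X)$-algebras.

\begin{prop}\label{baf}
Synthesis holds at $\omega_1$ for $A_1$ and fails at $\omega_1$ for $A_2$. Nevertheless, there is a non-empty family $\mathcal F$ of $C(X)$-linear $*$-isomorphisms from closed ideals of $A_1$ onto closed ideals of $A_2$ with the following property. Given $\theta\in\mathcal F$ and countable sets $D_1\subseteq A_1$ and $D_2\subseteq A_2$, some member of $\mathcal F$ extends $\theta$, has $D_1$ in its domain and has $D_2$ in its range.
\end{prop}

\begin{proof}
The multiplier $b=0\oplus1$ of $A_2$ has $b(\omega_1)=0$ and $\|b(\alpha)\|=1$ for $\alpha<\omega_1$. Together with Lemma~\ref{H} and Example~\ref{ex}(i), this proves the first assertion.

Let $C\subseteq W$ be an infinite interval of the form $[0,\beta]$ or $(\beta,\gamma]$. The sets $Y_1(C)=X\times C$ and $Y_2(C)=(X\times C)\sqcup C$ are compact and open in $\Prim(A_1)$ and $\Prim(A_2)$ respectively. As $C$ is clopen in $X$, we can write
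$$Y_2(C)=\big((X\setminus C)\times C\big)\sqcup\big(C\times(C\sqcup\{{\rm pt}\})\big),$$
with the base map given by the first coordinate. Now $C$ contains a clopen copy of $[0,\omega]$, so $C\sqcup\{{\rm pt}\}$ is homeomorphic to $C$. Hence there is a homeomorphism $Y_2(C)\to Y_1(C)$ which commutes with the base maps.

Let $\mathcal F$ consist of all isomorphisms $C(Y_1([0,\beta]))\to C(Y_2([0,\beta]))$ induced by such homeomorphisms, for $\omega\le\beta<\omega_1$. Given $\theta$, $D_1$ and $D_2$, choose a countable $\gamma\ge\beta+\omega$ such that the elements of $D_k$ are supported in $Y_k([0,\gamma])$ for $k=1,2$. Extend $\theta$ by means of a homeomorphism for $C=(\beta,\gamma]$.
\end{proof}

The members of $\mathcal F$ preserve the algebraic operations, the action of $C(X)$ and the functions $y\mapsto\|a(y)\|$. Consider any assertion built from these data by finitely many quantifications over sequences in the algebra, and over points, subsets and functions of $X$. The usual back-and-forth induction on quantifiers shows that it holds for $A_1$ if and only if it holds for $A_2$. Theorem~\ref{rho}(iii) and Theorem~\ref{first}(ii) are assertions of this kind. Thus synthesis admits such a description for all algebras at points with a countable neighbourhood base, but admits none at the point $\omega_1$, which has a base of cardinality $\aleph_1$.

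\end{document}
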